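\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
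\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Unitary $W$-algebras with component groups\\ $S_3$, $S_4$ and $S_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all non-critical levels at which the simple $W$-algebras of the
nilpotent orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$ are unitary and
non-trivial. There are ten, eight and eight such levels, and we construct each
of these algebras inside a coset. For every orbit, eight of the levels
correspond to the eight Lie algebras $\fa$ of Deligne's exceptional series, and
the $W$-algebra is generated by the Goddard--Kent--Olive Virasoro vectors in
three, four or five copies of the level one affine VOA of $\fa$. As an
application, the moonshine VOA contains a subregular $W$-algebra of type $G_2$.
\end{abstract}

\section{Introduction}

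The unitary Virasoro vertex operator algebras (VOAs) of central charge less than
one were found in two steps. Friedan, Qiu and Shenker \cite{FQS} excluded all
values outside a discrete list, and Goddard, Kent and Olive \cite{GKO} realized
the list by cosets. The same problem can be posed for the simple $W$-algebra
$\W_k(\g,f)$ of any simple Lie algebra $\g$ and nilpotent element $f$: for which
levels $k$ is it unitary? For principal $f$ in simply laced $\g$, Arakawa,
Creutzig and Linshaw \cite{ACL} proved the coset construction and classified the
unitary minimal series. Recently Kac, M\"oseneder Frajria and Papi \cite{KMP}
showed that principal $W$-algebras are unitary for all large central charges,
and that there are only finitely many unitary levels if $f$ is not
distinguished. For distinguished non-principal $f$ they leave the problem open,
and conjecture that the number of unitary levels is again finite. Here the
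$W$-algebra has no fields of weight one, so no affine subalgebra is available to
restrict the level.

We solve the problem for the three distinguished orbits $G_2(a_1)$, $F_4(a_3)$
and $E_8(a_7)$, whose component groups are $S_n$ with $n=3,4,5$. The answer
(Theorem \ref{main}) is that $\W_k(\g,f)$, $k\ne-h^\vee$, is unitary and
different from $\C$ exactly when $k+h^\vee$ appears in the corresponding row of
the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc|cc}
 \fa & A_1&A_2&G_2&D_4&F_4&E_6&E_7&E_8& & \\ \hline
 G_2(a_1)&\frac54&\frac43&\frac75&\frac32&\frac85&\frac53&\frac74&\frac{11}6
   &\frac{13}9&\frac{14}9\\
 F_4(a_3)&\frac94&\frac73&\frac{12}5&\frac52&\frac{13}5&\frac83&\frac{11}4
   &\frac{17}6&&\\
 E_8(a_7)&\frac{21}4&\frac{16}3&\frac{27}5&\frac{11}2&\frac{28}5&\frac{17}3
   &\frac{23}4&\frac{35}6&&
\end{array}
\end{equation}
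The first eight columns are labelled by Deligne's exceptional series \cite{D}.
The reason is a duality of level-rank type (Theorem \ref{coset}). At the level
in column $\fa$ there is a conformal embedding
$$
  \W_k(\g,f)\hookrightarrow
  \mathrm{Com}\bigl(L_n(\fa),\,L_1(\fa)^{\otimes n}\bigr),
$$
whose image is generated by the coset Virasoro vectors of the $\binom n2$ pairs
of tensor factors. Thus the level $n$ on the right determines the Lie algebra
$\g$, and the Lie algebra $\fa$ determines the level $k$. The two remaining
levels come from the real and the quaternionic projective plane (Theorem
\ref{extra}). Fifteen of the twenty-six levels are not admissible.

The proof rests on a family of Virasoro vectors in the universal $W$-algebra,
one for each transposition in $S_n$. We obtain them from the reduction by stages
of Genra and Juillard \cite{GJ}, a tool which was applied to Griess algebras of
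$W$-algebras in \cite[Section 6.2]{AAC}. (For $G_2(a_1)$, explicit operator
products are given in \cite{F}.) These vectors span one of the algebras studied
by Matsuo \cite{Ma}, and we show that their relations determine a simple VOA
(Theorem \ref{unique}). For Ising vectors of $\sigma$-type, which correspond to
$\fa=A_1$, a uniqueness theorem of this kind is due to Jiang, Lam and Yamauchi
\cite{JLY}. The configurations of Ising vectors arising for $\fa=A_1$ and
$\fa=E_8$ were studied in \cite{DLMN} and \cite{CL}. All VOAs in this paper are
defined over $\C$.

\section{Preliminaries}

\subsection{Unitary VOAs and Virasoro vectors}

Let $V=\bigoplus_{r\ge0}V_r$ be a VOA with $V_0=\C\vac$, conformal vector $\w$
and normalized invariant bilinear form $(\cdot|\cdot)$. We write
$a\cdot b=a_{(1)}b$ for $a,b\in V_2$. If $V_1=0$, this is a commutative product
with identity $\w/2$, the form is associative for it, and each non-zero solution
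of $x\cdot x=2x$ is a Virasoro vector of central charge $2(x|x)=2(x|\w)$
\cite{M1}. Two vectors $a,b$ \emph{commute} if $a_{(r)}b=0$ for all $r\geq0$.

We call $V$ \emph{unitary} if it has an antilinear involution $\phi$ fixing $\w$
such that $\la a,b\ra=(\phi a|b)$ is positive definite. For quasi-primary
$a\in V_2$ the adjoint of $a_{(r)}$ is then $(\phi a)_{(2-r)}$. A subalgebra
generated by $\phi$-fixed quasi-primary vectors is unitary, and hence simple.
Lattice VOAs and the affine VOAs $L_\ell(\fa)$ of positive integral level are
unitary \cite{DL}.

For $s\in\C^\times$ put
\begin{equation}\label{cs}
  c_s=13-6s-\frac6s=\frac{(3-2s)(3s-2)}{s},\qquad h_s=\frac3{4s}-\frac12 .
\end{equation}
If $w$ is a highest weight vector of central charge $c_s$ and weight $h_s$, then
$(sL_{-1}^2-L_{-2})w$ is singular, so it vanishes in a unitary module. By
\cite{FQS}, if $2/3<s<3/2$ and there is a unitary highest weight module of
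central charge $c_s$, then $s=1$ or $s=1\pm1/p$ for an integer $p\ge3$. In the
second case the simple Virasoro VOA is a minimal model and is $C_2$-cofinite.

\subsection{Three nilpotent orbits}\label{orbits}

From now on $n\in\{3,4,5\}$, and $\g$, $f$, $d$, $\alpha$ are given by the
following table.
$$
\begin{array}{c|ccccccc|c}
 n&\g&h^\vee&f&d=\dim\g^f&\g'&f'&\dim(\g')^{f'}&\alpha\\ \hline
 3&G_2&4&G_2(a_1)&4&\tilde A_1&\tilde A_1&1&1/2\\
 4&F_4&9&F_4(a_3)&12&C_3&C_3(a_1)&5&3/2\\
 5&E_8&30&E_8(a_7)&40&E_7&E_7(a_5)&21&9/2
\end{array}
$$
Fix an $\fsl_2$-triple containing $f$, and let $\Gamma$ be its centralizer in
$\aut(\g)$. We use the following facts.
\begin{itemize}
\item[(O1)] The triple decomposes $\g$ into modules of integral spin $\ge1$, and
$\Gamma\simeq S_n$ \cite{CM}.
\item[(O2)] A transposition $\sigma\in\Gamma$ has fixed point algebra
$\fs\oplus\g'$, where $\fs$ is a long root $\fsl_2$. We have $f=f_0+f'$ with
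$0\ne f_0\in\fs$ and with $f'\in\g'$ as in the table \cite{So}.
\item[(O3)] The quotient $\g^f/[\g^f,\g^f]$ has dimension $\binom n2$ and comes
from the summands of spin one \cite[Section 3]{dG}. Equivalently, there are
$\binom n2$ such summands, and their lowest weight vectors generate the nilpotent
Lie algebra $\g^f$.
\end{itemize}
We parametrize the level by
\begin{equation}\label{us}
  u=k+h^\vee\ne0,\qquad s=u-\alpha .
\end{equation}

\subsection{$W$-algebras}

Let $\DS_f$ denote the quantum Drinfeld--Sokolov reduction. For any nilpotent
element, the universal $W$-algebra is freely generated by one field of weight
$j+1$ for each summand of spin $j$ in $\g$, equivariantly for the centralizer of
the triple. The fields of weight one generate an affine vertex algebra with the
form
\begin{equation}\label{level}
  k(a|b)+\tfrac12\bigl(\mathrm{tr}_{\g}-\mathrm{tr}_{\g_0}
  -\mathrm{tr}_{\g_{1/2}}\bigr)(\ad a\,\ad b),
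\end{equation}
where $\g=\bigoplus_{j\in\frac12\Z}\g_j$ is the Dynkin grading \cite{KW1}.

We write $\W^k=\W^k(\g,f)$ for our three orbits, and $\W_k$ for its simple
quotient. By (O1) and (O3) we have $\W^k_1=0$ and $\dim\W^k_2=\binom n2$, and the
$\Gamma$-module $\W^k_2$ does not depend on $k$. For a VOA $V$ put
$R_V=V/C_2(V)$. The Poisson algebra $R_{\W^k}$ is the coordinate ring of the
Slodowy slice $\mathcal S_f$ \cite{DK,A2}. If $\mathfrak m$ is its graded maximal
ideal, then $\mathfrak m/\mathfrak m^2\simeq\g^f$ as Lie algebras.

\begin{lem}\label{gen}
The space $\W^k_2$ generates $R_{\W^k}$ as a Poisson algebra and $\W^k$ as a
vertex algebra. The group $\Gamma$ acts faithfully on $\W^k_2$.
\end{lem}

\pf
By (O3), the Poisson subalgebra generated by $\W^k_2$ contains a complement of
$\mathfrak m^2$ in $\mathfrak m$, so it is all of $R_{\W^k}$. Homogeneous lifts
of generators of $R_{\W^k}$ generate $\W^k$. An element of $\Gamma$ which is
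trivial on $\W^k_2$ is trivial on $\g^f$ by (O3). It commutes with the triple, so
it is trivial on $\g$.
\qed

\begin{thm}\label{stages}
(\cite[Theorem 1]{GJ})
For $i=1,2$, let $\g=\bigoplus_{r\in\Z}\g^{(i)}_r$ be a good grading for a
nilpotent element $f_i\in\g^{(i)}_{-2}$, defined by $H_i$ in a fixed Cartan
subalgebra. Suppose that $f_0=f_2-f_1\in\g^{(1)}_0\cap\g^{(2)}_{-2}$ and
$$
  \g^{(1)}_{\ge2}\subset\g^{(2)}_{\ge1}\subset\g^{(1)}_{\ge0},\qquad
  \g^{(1)}_1\subset\bigoplus_{r=0}^2\g^{(2)}_r,\qquad
  \g^{(2)}_1\subset\bigoplus_{r=0}^2\g^{(1)}_r .
$$
Then $\DS_{f_0}(\W^k(\g,f_1))\simeq\W^k(\g,f_2)$ for every $k$.
\end{thm}

We apply this only when the second grading is even. The isomorphism is induced by
natural maps of BRST complexes, which are then built from $f_1$, $f_2$ and sums
of joint eigenspaces of $H_1,H_2$. Hence it respects the conformal gradings, and
it commutes with the automorphisms of $\g$ which fix $f_1,f_2,H_1,H_2$.

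The next lemma combines known results on admissible levels.

\begin{lem}\label{adm}
Let $u=P/Q$ in lowest terms, where $P$ is at least the Coxeter number of $\g$,
$Q\ge7$ and $(n,Q)\ne(3,9)$. Then $\W_k$ is not $C_2$-cofinite.
\end{lem}

\pf
The level is admissible. Let $r$ be the lacing number of $\g$, and let $\pi$ be
the representation whose highest weight is the highest short root. By \cite{A2},
the associated variety of $L_k(\g)$ is
$$
  \mathcal N_Q=\{y\mid(\ad y)^{2Q}=0\}\ \text{ if }(Q,r)=1,\qquad
  \mathcal N_Q=\{y\mid\pi(y)^{2Q/r}=0\}\ \text{ otherwise},
$$
and $\DS_f(L_k(\g))$ is a quotient of $\W^k$ with associated variety
$\mathcal N_Q\cap\mathcal S_f$. For $n=3,4,5$ our assumption implies that
$\mathcal N_Q$ contains the orbit $G_2$, $B_3$, $A_6$ respectively (see the
tables in \cite{A2}). This orbit has $f$ in its boundary, so
$\dim(\mathcal N_Q\cap\mathcal S_f)>0$.

It remains to see that $\DS_f(L_k(\g))$ is simple. We recall the argument of
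\cite[Section 7]{AvE}, to make clear that it covers these levels. Let $\xi$ be
half of the neutral element of the triple, chosen dominant. Its values on roots
are at most $2,3,5$ respectively, and its values on the short roots of $G_2,F_4$
are at most $1,2$. These numbers are less than $Q$, and the last two are less
than $Q/r$ if $r\mid Q$. Hence the translation $t_{-\xi}$ sends the positive
integral roots of $k\Lambda_0$ to positive roots, and the weight
$\lambda=t_{-\xi}(k\Lambda_0+\hat\rho)-\hat\rho$ is admissible. By the
Kac--Wakimoto character formula, the ``$-$'' reduction $M$ of $L(\lambda)$ has
the same character as $\DS_f(L_k(\g))$ \cite{KW2}. Since $f$ is even, \cite{A1}
shows that $M$ is generated by its top space and that every non-zero submodule
meets the top space. The character begins with $1+0q+\cdots$. Therefore $M$ is
irreducible and its top vector is killed by $L_{-1}$, which gives
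$M\simeq\W_k$. Comparing characters, we get $\DS_f(L_k(\g))=\W_k$.
\qed

\section{Systems of Virasoro vectors}

In this section we list the relations which the $W$-algebras and the cosets will
have in common, and prove that they determine a simple VOA. We write $h=h_s$.

\begin{df}
A family $x_{ij}=x_{ji}\in V_2$, $1\le i\ne j\le n$, is an
\emph{$(n,s)$-system} if the following hold for all distinct indices $i,j,l,m$,
with $x=x_{ij}$.
\begin{itemize}
\item[(S1)] $x$ is a Virasoro vector of central charge $c_s$.
\item[(S2)] $x$ commutes with $x_{lm}$ and with $x_{il}+x_{jl}-\frac h2x$.
\item[(S3)] $w=x_{il}-x_{jl}$ is a highest weight vector of weight $h$ for $x$,
and $s\,x_{(0)}x_{(0)}w=x_{(-1)}w$.
\end{itemize}
\end{df}

In particular, the $x_{ij}$ multiply as in the Matsuo algebra of $S_n$:
\begin{equation}\label{matsuo}
  x_{ij}\cdot x_{ij}=2x_{ij},\qquad x_{ij}\cdot x_{lm}=0,\qquad
  x_{ij}\cdot x_{il}=\frac h2(x_{ij}+x_{il}-x_{jl}).
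\end{equation}
In the unitary case there is a converse.

\begin{lem}\label{crit}
Let $V$ be unitary with $V_1=0$, and let $h\ne2$. If $\phi$-fixed vectors
$x_{ij}\in V_2$ satisfy \eqref{matsuo} and $(x_{ij}|x_{ij})=c_s/2$, then they
form an $(n,s)$-system.
\end{lem}

\pf
(S1) is clear, and $V$ is a unitary module for the Virasoro algebra of $x$. The
vectors in (S2) have weight $0$ for $x$, so they commute with $x$. The vector $w$
has weight $h$. We have $x_{(2)}w\in V_1=0$, and $(x|w)=0$ because $h\ne2$. The
singular vector of level two vanishes by unitarity.
\qed

\medskip
The uniqueness theorem will be reduced to a statement on Lie algebras. The first
two relations below are the infinitesimal braid relations. Steps 2 and 3 of the
proof are computations of the kind made for sandwich elements in \cite{CSUW}.

\begin{lem}\label{lie}
Let $n\le5$, and let $\fn$ be a Lie algebra generated by elements $t_{ij}=t_{ji}$,
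$1\le i\ne j\le n$, such that for distinct indices
\begin{equation}\label{braid}
  [t_{ij},t_{lm}]=0,\qquad[t_{ij},t_{il}+t_{jl}]=0,\qquad
  [t_{ij},[t_{ij},t_{il}]]=0 .
\end{equation}
Then $B(\fn,[\fn,\fn])=0$ for every symmetric invariant bilinear form $B$ on
$\fn$.
\end{lem}

\pf
Call $y_i=t_{in}$, $i<n$, the \emph{letters}. There are at most four of them. Let
$\ff$ be the subalgebra they generate, and let $\fn'$ be generated by the
$t_{ij}$ with $i,j<n$. For such $i,j$, the derivation $D_{ij}=\ad t_{ij}$
satisfies $D_{ij}y_i=[y_i,y_j]$ and $D_{ij}y_l=0$ for $l\ne i,j$. Thus
$\fn=\ff+\fn'$ and $[\fn',\ff]\subset[\ff,\ff]$.

We write $ab\cdots cz$ for $[a,[b,\dots,[c,z]\dots]]$. A Lie monomial containing
a letter $y$ is a linear combination of such words in the same letters which end
in $y$. Let $y=y_i$ be any letter.

\emph{Step 1: $yyz=0$ for every multilinear monomial $z$ in the other letters.}
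The kernel of $(\ad y)^2$ contains all letters and is stable under $D_{jl}$ for
$j,l\ne i$. The claim follows from
\begin{equation}\label{der}
  [y_j,y_l]=D_{jl}y_j,\qquad [y_j,[y_l,y_m]]=D_{lm}[y_j,y_l].
\end{equation}
If $p,q$ are two such monomials without a common letter, the Leibniz rule now
gives
\begin{equation}\label{ypqy}
  ypqy=-[yp,yq]=-\tfrac12\,yy[p,q]=0 .
\end{equation}
The first equality also shows that $yaay=0$ for a letter $a$.

\emph{Step 2: $yyz=0$ for every monomial $z$ of degree at most $4$.}
Since $yay=0$ and $yaby=0$ for all letters $a,b$, every monomial of degree at
most $4$ with a repeated letter vanishes. So we may assume that $z$ is
multilinear and contains $y$. If $\deg z\le3$, then already $yz=0$. If $z=[a,z']$
with $z'=bcy$, then $yyz=0$ because $yya=0$ and $yz'=0$.

Applying the operator $\ad(yya)=0$ to a monomial $z$ of degree at most $3$, we
also obtain
\begin{equation}\label{yay}
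  yayz=\tfrac12(yyaz+ayyz)=0 .
\end{equation}

\emph{Step 3: all monomials of degree $6$ vanish.}
A monomial of degree $5$ has a repeated letter. By Step 2, these monomials are
therefore spanned by the words $z=yabcy$ with $y,a,b,c$ distinct. By
\eqref{ypqy}, $z$ is symmetric in $a,b,c$. We have $yz=0$ by Step 2, and
$az=aya(bcy)=0$ by \eqref{yay}. By symmetry $bz=cz=0$, and there is no other
letter. It follows that $(\ad y)^2=0$ on $\ff$.

\emph{Step 4: $B(y,z)=0$ for every monomial $z\in\ff$ of degree at least $2$.}
For $p,q\in\ff$ we have $B(y,py)=0$ and $B(y,pqy)=B(p,yyq)=0$. Hence $B(y,abcy)$
is symmetric in $a,b,c$. It equals $-B(y,cbay)$ by invariance, so it is zero.
This settles the monomials of degree at most $4$ which contain $y$. For a
multilinear monomial without $y$, use \eqref{der} and
$B(y,D_{jl}z')=-B(D_{jl}y,z')=0$. Finally, for $z=yabcy$ we have $B(y,z)=0$ and
$B(a,z)=B(aya,bcy)=0$, and likewise for $b$ and $c$. So the monomials of degree
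$5$ are orthogonal to every letter.

The orthogonal complement of an ideal is an ideal, so Step 4 gives
$B(\ff,[\ff,\ff])=0$. Then
$B([\ff,\ff],\fn')=B(\ff,[\ff,\fn'])=0$, and therefore
$B(y,[\fn',\fn'])=B([y,\fn'],\fn')=0$. Thus $y$ is orthogonal to
$[\fn,\fn]=[\ff,\ff]+[\fn',\fn']$. The relations are symmetric in the indices, so
the same holds for every $t_{ij}$, and hence for all of $\fn$.
\qed

\begin{thm}\label{unique}
Let $n\le5$, and let $V$ and $V'$ be VOAs generated by $(n,s)$-systems $x_{ij}$
and $x'_{ij}$. If $V'$ is simple, then $x_{ij}\mapsto x'_{ij}$ extends to a
surjective homomorphism $V\to V'$.
\end{thm}

\pf
Let $U$ be the vertex subalgebra of the direct product $V\times V'$ generated by
the vectors $(x_{ij},x'_{ij})$. It is enough to show that its weight zero space
is spanned by the vacuum. Indeed, the kernel of $U\to V$ then lies in positive
weights, so its image in $V'$ is a proper ideal and must be zero.

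Let $F_eU$ be spanned by the vectors obtained from the vacuum by applying at most
$e$ modes of the generators. Then $(F_eU)_{(r)}F_{e'}U\subset F_{e+e'}U$ for all
$r$, so $\bar U=\bigoplus_eF_eU/F_{e-1}U$ is a vertex algebra. It is generated by
the images $t_{ij}\in F_1U/F_0U$ of the generators. By (S1)--(S3), their $r$-th
products vanish for $r\ge1$, and their $0$-th products satisfy \eqref{braid}.

Let $N_1$ be the span of the $t_{ij}$, and put $N_{e+1}=(N_1)_{(0)}N_e$. We say
that the vectors of $N_e$ have length $e$. They have weight $e+1$, and
$(N_e)_{(0)}N_{e'}\subset N_{e+e'}$. We claim that
\begin{equation}\label{claim}
  a_{(r)}b=0\qquad(r\ge1,\ a\in N_{e'},\ b\in N_{e''}).
\end{equation}
We use induction on $e=e'+e''$, the case $e=2$ being known. Let $e\ge3$. For
$a,b,c$ of total length $e$, the commutator formula and the induction hypothesis
give
\begin{equation}\label{comm}
  a_{(r)}b_{(r')}c-b_{(r')}a_{(r)}c=(a_{(0)}b)_{(r+r')}c .
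\end{equation}
The left side vanishes for $r,r'\ge1$. In any pair of total length $e$, one
member has length at least two. By skew-symmetry, the $r$-th products of such a
pair therefore vanish for $r\ge2$, and the first product is symmetric. Taking
$(r,r')=(1,0)$ in \eqref{comm}, we get $a_{(1)}(b_{(0)}c)=(a_{(0)}b)_{(1)}c$.

On $\fn=N_1\oplus\dots\oplus N_{e-1}$ define $[a,b]=a_{(0)}b$ if the total length
is less than $e$, and $[a,b]=0$ otherwise. This bracket is skew by the induction
hypothesis, so $\fn$ is a Lie algebra as in Lemma \ref{lie}. Put
$B(a,b)=a_{(1)}b$ if the total length is $e$, and $B(a,b)=0$ otherwise. We have
just shown that $B$ is a symmetric invariant form with values in $\bar U$. Since
$e\ge3$, Lemma \ref{lie} gives $B=0$. This proves \eqref{claim}.

Thus $\bigoplus_eN_e$ is closed under all non-negative products, and so it
strongly generates $\bar U$. Its weights are at least two. Hence the weight zero
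spaces of $\bar U$ and of $U$ are spanned by the vacuum.
\qed

\section{$W$-algebras with component groups $S_3$, $S_4$ and $S_5$}

We first find an $(n,s)$-system in $\W^k$. We then construct systems in unitary
VOAs for the levels in \eqref{table}, and finally exclude all other levels.

\subsection{Virasoro vectors}

\begin{prop}\label{axis}
Let $s\ne0,\frac23,\frac32$. To each transposition $\sigma\in\Gamma$ one can
attach a Virasoro vector $x_\sigma\in\W^k_2$ of central charge $c_s$ such that:
\begin{itemize}
\item[(1)] $\gamma x_\sigma=x_{\gamma\sigma\gamma^{-1}}$ for $\gamma\in\Gamma$;
\item[(2)] the $\sigma$-fixed subspace of $\W^k_2$ is spanned by $x_\sigma$ and
vectors commuting with $x_\sigma$;
\item[(3)] every $w\in\W^k_2$ with $\sigma w=-w$ has the properties in (S3) with
respect to $x_\sigma$.
\end{itemize}
\end{prop}

\pf
Fix $\sigma$ and use the notation of (O2). We have
$\g=\fs\oplus\g'\oplus(\C^2\otimes M)$ for a $\g'$-module $M$. The triple of $f$
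is the sum of a triple spanning $\fs$ and a triple in $\g'$. By (O1), the latter
has integral spins $\ge1$ on $\g'$ and half-integral spins $\ge3/2$ on $M$. If
$M$ has $m$ irreducible summands for it, then $d=1+\dim(\g')^{f'}+2m$. So
$m=1,3,9$, that is, $m=2\alpha$.

It follows that $\W'=\W^k(\g,f')$ is freely generated by the currents of $\fs$,
by $\fs$-invariant fields of weight $\ge2$, and by $\fs$-doublets of weight
$\ge5/2$. On $\fs$ the three traces in \eqref{level} are $2h^\vee$, $4$ and $m$
times $(a|b)$. Hence the currents have level $k+h^\vee-2-m/2=s-2$.

The Dynkin gradings of $f_1=f'$ and $f_2=f$ satisfy the conditions of Theorem
\ref{stages}, because $H_2-H_1\in\fs$ has eigenvalues $0,\pm1$ outside $\fs$ and
$f$ is even. Thus $\W^k$ is the usual $\fsl_2$-reduction $\DS_{f_0}(\W')$.

We recall the properties of this reduction at level $s-2$ \cite{KW1,A2}. It is
exact on positive energy modules which are locally finite over $\fs$. It sends
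the vacuum module to the Virasoro algebra of central charge $c_s$. It sends the
Weyl module of spin $j$ to a module with character
$q^{j(j+1)/s-j}(1-q^{2j+1})/\prod_{r\ge1}(1-q^r)$, whose top is the class of the
highest weight vector. If that vector has weight $\Delta$ in $\W'$, then its
class has weight $\Delta-j$ in $\W^k$.

Let $x_\sigma$ be the Virasoro vector coming from the currents. The centralizer
of $\sigma$ in $\Gamma$ preserves $\fs$ and $\g'$, so it fixes both triples.
Hence it fixes $x_\sigma$, and we may use (1) to define the vectors for the other
transpositions.

Let $y$ be an invariant generator of weight $2$ in $\W'$. For $J\in\fs$ we have
$J_{(0)}y=J_{(2)}y=0$ and $J_{(1)}y=\kappa J$ with a constant $\kappa$. After
subtracting $\kappa$ times the Sugawara vector, $y$ commutes with the currents.
Its class then commutes with $x_\sigma$ and is fixed by $\sigma$.

A doublet of weight $5/2$ generates a quotient of the Weyl module of spin $1/2$,
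because $\W'_{1/2}=\W'_{3/2}=0$. The class $w$ of its highest weight vector
satisfies $\sigma w=-w$, and it is a highest weight vector of weight $h_s\ne0$
for $x_\sigma$. By the character formula, $L_{-1}^2w$ and $L_{-2}w$ are linearly
dependent, where the $L_r$ are the modes of $x_\sigma$. Applying $L_1$ shows that
the relation is $sL_{-1}^2w=L_{-2}w$.

Now divide $\W'$ by the $\hat\fs$-submodule generated by the vacuum, the vectors
$y$ and these doublets. By the PBW basis, the quotient is generated over
$\hat\fs$ by the remaining non-current generators, and by derivatives and
products of non-current generators. So it is filtered by quotients of Weyl
modules with $\Delta-j\ge3$, and its reduction has no vector of weight two. By
exactness, $\W^k_2$ is spanned by $x_\sigma$ and the classes considered above.
This proves (2) and (3).
\qed

\medskip
We write $x_{ij}$ for the vector attached to the transposition $(i\,j)$.

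\begin{thm}\label{system}
Suppose that $2/3<s<3/2$ or that $s$ is irrational. Then the $x_{ij}$ form a
basis of $\W^k_2$ and an $(n,s)$-system which generates $\W^k$. Moreover,
\begin{equation}\label{omega}
  \Bigl(1+\frac{n-2}2h_s\Bigr)\w=\sum_{i<j}x_{ij}.
\end{equation}
\end{thm}

\pf
Here $h=h_s$ is irrational or lies in $(0,5/8)$. Since $h\ne0,2$, Proposition
\ref{axis} shows that multiplication by $x_\sigma$ determines the action of
$\sigma$ on $\W^k_2$. By Lemma \ref{gen} the $x_{ij}$ are distinct. They solve
$x\cdot x=2x$, so no two of them are proportional.

By Proposition \ref{axis} (2), $x_{12}\cdot x_{34}$ lies in
$\C x_{12}\cap\C x_{34}=0$, and hence $x_{12}$ and $x_{34}$ commute. By the same
statement, $x_{13}+x_{23}-\mu x_{12}$ commutes with $x_{12}$ for some $\mu$. This
number is the same for all triples of indices. Computing $2x_{12}\cdot x_{13}$ in
two ways, we find
$$
  2\mu x_{12}+h(x_{13}-x_{23})=2\mu x_{13}+h(x_{12}-x_{23}),
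$$
so $\mu=h/2$. This proves (S2), and (S3) is Proposition \ref{axis} (3).

The Gram matrix of the $x_{ij}$ is $\frac{c_s}2(I+\frac h4A)$, where $A$ is the
adjacency matrix of the line graph of the complete graph on $n$ vertices. The
eigenvalues of $A$ lie in $\{2(n-2),n-4,-2\}$, so the Gram matrix is
non-singular. Hence the $x_{ij}$ form a basis of $\W^k_2$, and they generate
$\W^k$ by Lemma \ref{gen}. By \eqref{matsuo}, their sum acts on $\W^k_2$ as the
scalar $2+(n-2)h$. This gives \eqref{omega}.
\qed

\medskip
Two consequences hold at every non-critical level. First, $\W^k_2$ is the
permutation module of $S_n$ on pairs, so $(\W^k_2)^\Gamma=\C\w$. Second, the
coefficient in \eqref{omega} equals $(6-n)u/4s$, so the central charge of $\W^k$
is
\begin{equation}\label{cc}
  c=d\,\frac{(3-2s)(3s-2)}{u}.
\end{equation}
Indeed, this holds for irrational $s$, and both sides are rational functions of
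$k$.

\subsection{Coset construction}

Let $\fa$ be one of $A_1,A_2,G_2,D_4,F_4,E_6,E_7,E_8$, with dual Coxeter number
$H=2,3,4,6,9,12,18,30$ respectively. In all eight cases
$\dim\fa=2(5H-6)(H+1)/(H+6)$ \cite{D}. Put
\begin{equation}\label{sa}
  s(\fa)=\frac{3(H+2)}{2(H+6)}
  =\frac34,\ \frac56,\ \frac9{10},\ 1,\ \frac{11}{10},\ \frac76,\ \frac54,\
  \frac43 .
\end{equation}
Let $J^a$ be an orthonormal basis of $\fa$, and let $J^a_i$ be the corresponding
currents in the $i$-th factor of $L_1(\fa)^{\otimes n}$. For a set $I$ of
indices, let $\Omega_I$ be the Sugawara vector of the currents
$\sum_{i\in I}J_i^a$. By \cite{GKO}, $\w_I=\sum_{i\in I}\Omega_i-\Omega_I$ is a
Virasoro vector which commutes with these currents.

\begin{thm}\label{coset}
Let $k+h^\vee=\alpha+s(\fa)$. Then $x_{ij}\mapsto\w_{ij}$ defines an isomorphism
from $\W_k$ onto the subalgebra of $L_1(\fa)^{\otimes n}$ generated by the
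$\w_{ij}$. This is a conformal subalgebra of the commutant of the diagonal
$L_n(\fa)$. In particular, $\W_k$ is unitary.
\end{thm}

\pf
For $s=s(\fa)$ we have
$$
  h=h_s=\frac2{H+2},\qquad
  c_s=\frac{4(5H-6)}{(H+2)(H+6)}=\frac{2\dim\fa}{H+1}-\frac{2\dim\fa}{H+2},
$$
and the last expression is the central charge of $\w_{ij}$. This is (S1). The
Sugawara formula gives
\begin{equation}\label{gko}
  \w_{ij}=\frac1{H+2}\Bigl(\Omega_i+\Omega_j-\sum_a(J^a_i)_{(-1)}J^a_j\Bigr),
  \qquad
  \w_I=\frac{H+2}{H+|I|}\sum_{\{i,j\}\subset I}\w_{ij}.
\end{equation}
Clearly $\w_{12}$ commutes with $\w_{34}$. By \eqref{gko},
$$
  \w_{13}+\w_{23}-\tfrac h2\w_{12}
  =\bigl(1+\tfrac h2\bigr)(\Omega_{12}+\Omega_3-\Omega_{123}).
$$
The right side is built from the currents $J^a_1+J^a_2$ and $J^a_3$, which
commute with $\w_{12}$. This proves (S2).

The vectors $J^a_1-J^a_2$ are highest weight vectors for $\w_{12}$ of weight
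$1-H/(H+2)=h$. The same is then true of
$$
  (H+2)(\w_{13}-\w_{23})
  =\sum_a\Bigl(\frac{J_1^a+J_2^a}{2(H+1)}-J_3^a\Bigr)_{(-1)}(J_1^a-J_2^a),
$$
since the operators applied here commute with $\w_{12}$. The singular vector of
level two vanishes by unitarity, and (S3) follows.

So the $\w_{ij}$ form an $(n,s)$-system, and they generate a unitary, hence
simple, VOA. By Theorems \ref{system} and \ref{unique}, this VOA is the simple
quotient of $\W^k$. By \eqref{omega} and \eqref{gko}, $\w$ is sent to
$\w_{\{1,\dots,n\}}$, which is the conformal vector of the commutant.
\qed

\subsection{Two more levels for $G_2$}

To treat the last two entries of \eqref{table}, we take a commutant in the VOA of
a glued power of a root lattice and locate Virasoro vectors in its Griess
algebra. This technique was used for the $3A$-algebra by Sakuma and Yamauchi
\cite{SY}.

\begin{thm}\label{extra}
Let $n=3$. Then $\W_k$ is unitary for $s=17/18$ and for $s=19/18$, with central
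charges $100/39$ and $8/3$.
\end{thm}

\pf
We use the following data. Here $K\subset SU(N)$ is the compact group acting on
$\F^3$, and $E$ is an $SU(N)$-module, whose highest weight we call $\lambda$.
$$
\begin{array}{c|cccc|ccc}
 \F&N&K&E&\ell&s&h&c\\ \hline
 \R&3&SO(3)&\C^3&6&17/18&5/17&100/39\\
 \HH&6&Sp(3)&\Lambda^2\C^6&3&19/18&4/19&8/3
\end{array}
$$
The vector $(\lambda,\dots,\lambda)$ has norm $4$, and together with
$A_{N-1}^{\,\ell}$ it generates an even lattice $L$. We have a $\Z_3$-grading
$V_L=V^0\oplus V^1\oplus V^2$, where $V^0=L_1(\fsl_N)^{\otimes\ell}$,
$V^2=\phi V^1$, and the top space of $V^1$ is $V^1_2=E^{\otimes\ell}$.

Let $\Omega$ be the Sugawara vector of the diagonal $L_\ell(\fsl_N)$. Let
$\Omega'$ be that of the subalgebra belonging to $K$, which is $L_{24}(\fsl_2)$
or $L_3(\mathfrak{sp}_6)$. Then $\eta=\Omega-\Omega'$ has central charge
$\frac{16}3-\frac{36}{13}$ or $\frac{35}3-9$, that is, $c$. Put
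$$
  U=\{v\in V_L\mid(\w_{V_L}-\Omega)_{(1)}v=\Omega'_{(1)}v=0\}.
$$
This is a unitary VOA with conformal vector $\eta$, and it consists of
$K$-invariant vectors.

We determine $U_1$ and $U_2$. Since $N+\ell=9$, a highest weight vector for the
diagonal affine algebra has $\Omega$-weight equal to its Casimir eigenvalue
divided by $18$. On $V^0_1$ this is $N/9<1$. The constituents of $V^0_2$ occur in
$\fsl_N\otimes\fsl_N$, so there it is at most $(2N+2)/9<2$. Hence $U\cap V^0$
lies in $L_\ell(\fsl_N)$ up to weight two. As a $K$-module, $\fsl_N$ is a sum of
two inequivalent non-trivial irreducible modules. So the $K$-invariants of
$L_\ell(\fsl_N)$ vanish in weight one and are spanned by $\Omega,\Omega'$ in
weight two. Thus $U_1=0$ and $U_2\cap V^0=\C\eta$.

On $E^{\otimes\ell}$ the Casimir eigenvalue is $36$ exactly on the component of
highest weight $\ell\lambda$. So $U_2\cap V^1$ is the space of $K$-invariants in
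this component. It has dimension at most one, because $(SU(N),K)$ is a symmetric
pair. For a unit vector $a\in\F^3$, put $e(a)=a$ if $\F=\R$, and
$e(a)=a\wedge aj$ if $\F=\HH$. Then $e(a)^{\otimes\ell}$ lies in the component of
highest weight $\ell\lambda$, so its average $v_0$ over the unit sphere lies in
$U_2\cap V^1$.

Let $a_1,a_2,a_3$ be independent uniformly distributed unit vectors, and put
$\beta=|\la a_1,a_2\ra|^2$. Then $\la e(a_1),e(a_2)\ra^\ell=\beta^3$, so
$\|v_0\|^2=\E[\beta^3]>0$.

The trilinear form $(v\cdot v'|v'')$ on $E^{\otimes\ell}$ is invariant under
$SU(N)^\ell$. It is therefore a multiple of the $\ell$-th tensor power of the
wedge product $E^{\otimes3}\to\Lambda^N\C^N=\C$. The multiple has absolute value
one, because $e^\mu\cdot e^\nu=\pm e^{\mu+\nu}$ when $(\mu,\nu)=-2$. By the
Gram--Schmidt process, $(e(a_1)\wedge e(a_2)\wedge e(a_3))^\ell$ equals
$(\delta_2\delta_3)^3$ up to a constant phase, where $\delta_i$ is the squared
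distance from $a_i$ to the $\F$-span of the preceding vectors. The variables
$\delta_2,\delta_3$ are independent, and they are distributed as $1-\beta$ and
$\beta$. Hence a suitable unit vector $v\in\C v_0$ satisfies
$$
  C:=(v\cdot v|v)=\frac{\E[(1-\beta)^3]}{\E[\beta^3]^{1/2}} .
$$
The variable $\beta$ has the beta distribution with parameters $(\frac12,1)$ or
$(2,4)$. So $(\E[\beta^3],\E[(1-\beta)^3])$ is $(\frac17,\frac{16}{35})$ or
$(\frac1{14},\frac5{14})$, and $C^2$ is $\frac{256}{175}$ or $\frac{25}{14}$. In
both cases
\begin{equation}\label{magic}
  C^2c=\frac{64(1-h)^2}{(2+h)(4-h)},
\end{equation}
the common value being $\frac{1024}{273}$ or $\frac{100}{21}$.

Now $U_2$ has the basis $\eta,v,\phi v$, with $v\cdot v=C\phi v$ and
$v\cdot\phi v=\frac4c\eta$. Let $\zeta$ be a primitive cube root of unity, and
put $p_i=\zeta^iv+\zeta^{-i}\phi v$. For $\{i,j,l\}=\{1,2,3\}$ we get
$$
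  p_1+p_2+p_3=0,\qquad p_i\cdot p_i=Cp_i+\tfrac8c\eta,\qquad
  p_i\cdot p_j=Cp_l-\tfrac4c\eta .
$$
Define
$$
  x'_{ij}=A\eta+Bp_l,\qquad A=\frac{2+h}6,\qquad B=\frac{2(1-h)}{3C}.
$$
Then $4A+BC=2$, and \eqref{magic} says that $4B^2/c=A(1-A)$. These two identities
give \eqref{matsuo}. The central charge of $x'_{ij}$ is $Ac$, which is
$\frac{50}{51}$ or $\frac{56}{57}$ and equals $c_s$. By Lemma \ref{crit}, the
$x'_{ij}$ form a $(3,s)$-system. By Theorems \ref{system} and \ref{unique}, the
unitary VOA which they generate is $\W_k$.
\qed

\subsection{Classification of the unitary levels}

\begin{prop}\label{nec}
Suppose that $V=\W_k$ is unitary and $V\ne\C$. Then either $s=1$, or $V$ is
$C_2$-cofinite and $s=1\pm1/p\ne2/3$ for an integer $p\ge3$.
\end{prop}

\pf
The central charge is positive, so $s\ne0,\frac23,\frac32$ by \eqref{cc}. The
group $\Gamma$ acts on $V$. Fix a transposition $\sigma$, and let $x$ be the
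image of $x_\sigma$ in $V$. It is non-zero because $c_s\ne0$.

We first arrange that $\phi$ commutes with $\Gamma$. Since $V_2$ generates $V$,
the group $\aut(V)$ is an algebraic subgroup of $GL(V_2)$ \cite{DG}. It is
self-adjoint, because the adjoint of $\gamma$ is $\phi\gamma^{-1}\phi$. Hence its
unitary elements, which are those commuting with $\phi$, form a maximal compact
subgroup, and every finite subgroup is conjugate into it \cite{Mo}. So it is
enough to replace $\phi$ by a conjugate.

Next we show that $\phi x=x$. The algebra $V_2^\sigma$ is stable under $\phi$,
and $\C x$ is an ideal in it by Proposition \ref{axis} (2). The adjoint of
multiplication by $a$ is multiplication by $\phi a$. So the Hermitian orthogonal
complement of $\C x$ in $V_2^\sigma$ is also an ideal, and it is annihilated by
$x$. Thus multiplication by $x$ is self-adjoint on $V_2^\sigma$, and it agrees
there with multiplication by $\phi x$. Applying both to $\w$ gives $\phi x=x$.
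Therefore $V$ is a unitary module for the Virasoro algebra of $x$, and $c_s>0$.

Suppose that $\sigma$ is trivial on $V_2$. Then so is $\Gamma$, whence $V_2=\C\w$
and $x=\w$. Comparing \eqref{cs} with \eqref{cc}, we get $s=\alpha/(d-1)$. This
lies in $(0,2/3)$, which contradicts $c_s>0$.

So $\sigma$ has the eigenvalue $-1$ on $V_2$. By Proposition \ref{axis} (3),
$h_s$ is an eigenvalue of $x_{(1)}$, and hence $h_s\ge0$. Together with $c_s>0$
this gives $2/3<s<3/2$. By \cite{FQS}, $s=1$ or $s=1\pm1/p$.

In the second case each $x_{ij}$ generates a minimal model in $V$, so its image
in $R_V$ is nilpotent. By Theorem \ref{system} and Lemma \ref{gen}, these images
generate $R_V$ as a Poisson algebra. In characteristic zero the nilradical is
stable under derivations, so it is a Poisson ideal. It therefore contains all
elements of positive weight. Since $R_V$ is a finitely generated algebra, it has
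finite dimension.
\qed

\begin{thm}\label{main}
Let $f$ be of type $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$ in $\g=G_2$, $F_4$ or
$E_8$, and let $k\in\C$, $k\ne-h^\vee$. Then $\W_k(\g,f)$ is unitary and
different from $\C$ if and only if $k+h^\vee$ appears in the corresponding row of
\eqref{table}.
\end{thm}

\pf
The entries of the table are $\alpha+s(\fa)$ and, for $n=3$, also
$\frac12+\frac{17}{18}$ and $\frac12+\frac{19}{18}$. They are unitary by Theorems
\ref{coset} and \ref{extra}, and non-trivial by \eqref{cc}.

Conversely, let $\W_k\ne\C$ be unitary. The value $s=1$ is in the table, so by
Proposition \ref{nec} we may assume that $s=1\pm1/p\ne2/3$ and that $\W_k$ is
$C_2$-cofinite. The cases $p=3,4,6,10$ give exactly the other seven values in
\eqref{sa}. The case $(n,p)=(3,18)$ gives the two values of Theorem \ref{extra}.

Suppose that we are in none of these cases, and write $u=\alpha+1\pm1/p=P/Q$ in
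lowest terms. Since $\alpha\in\frac12+\Z$,
$$
  Q=\begin{cases}
    2p&\text{if $p$ is odd},\\
    p&\text{if }p\equiv0\pmod4,\\
    p/2&\text{if }p\equiv2\pmod4 .
  \end{cases}
$$
Hence $Q\ge7$ and $(n,Q)\ne(3,9)$. Also $p\ge5$, so $P\ge7(\alpha+\frac45)$,
which exceeds the Coxeter number $6$, $12$ or $30$. By Lemma \ref{adm}, $\W_k$ is
not $C_2$-cofinite. This is a contradiction.
\qed

\begin{rem}
We do not claim that the embedding in Theorem \ref{coset} is onto the commutant.
For $\fa\ne D_4$, the commutant is a finite direct sum of irreducible
$\W_k$-modules. Indeed, it is a unitary module with finite-dimensional weight
spaces, and $\W_k$ has only finitely many irreducible modules by Proposition
\ref{nec}. The unitary levels of the other distinguished non-principal orbits are
not determined here.
\end{rem}

\section{Application to the moonshine VOA}

Let $V$ be a unitary VOA with $V_1=0$. An \emph{Ising vector} is a $\phi$-fixed
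Virasoro vector $e$ of central charge $1/2$, and $\tau_e$ denotes its Miyamoto
involution \cite{M1}. Suppose that two Ising vectors satisfy $(e|e')=2^{-8}$. By
\cite{M2,Sa}, the vectors $e$, $e'$ and $e''=\tau_ee'$ then satisfy
$e\cdot e'=\frac1{32}(e+e'-e'')$ and the two relations obtained by permuting
them. This is the case $3C$ of Sakuma's classification.

\begin{thm}
Two Ising vectors with $(e|e')=2^{-8}$ generate a VOA isomorphic to
$\W_{-13/6}(G_2,G_2(a_1))$. In particular, this $W$-algebra is a subalgebra of
the moonshine VOA.
\end{thm}

\pf
The relations above are \eqref{matsuo} with $h=1/16=h_{4/3}$, and $c_{4/3}=1/2$.
By Lemma \ref{crit}, $e,e',e''$ form a $(3,\frac43)$-system. It generates the
same simple VOA as $e$ and $e'$. Theorems \ref{system} and \ref{unique} identify
this VOA with $\W_k$ for $k+4=\frac12+\frac43$. In the moonshine VOA, the Ising
vectors of two $2A$-involutions of the Monster whose product lies in the class
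$3C$ have inner product $2^{-8}$ \cite{C,M1}.
\qed

\end{document}
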